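\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{discussion}[theorem]{Discussion}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\oo}{\mathrm{o}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\ut}{\underline{t}}
\newcommand{\uu}{\underline{u}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\uz}{\underline{z}}

\title{Betti numbers and lim Cohen-Macaulay sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

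\begin{document}

\begin{abstract}
Bhatt, Hochster and Ma showed that if two prime quotients of a regular local
ring meet properly at the closed point and have lim Cohen-Macaulay sequences,
then their Serre multiplicity is a limit of normalized lengths of tensor
products, and is positive. We give a short proof that passes through Betti
numbers over the regular ring. It needs no spectral sequences, no change of
the given systems of parameters, and no Hilbert-Samuel multiplicities. Apart
from the vanishing theorem of Roberts and Gillet-Soul\'e, which the original
proof also uses, it rests on the long exact sequence for Koszul homology.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Rings in this note are commutative and Noetherian, and modules are finitely
generated. The theorem and the plan of its proof are in \S\ref{summary}.
Notation, a motivating special case, and earlier work are in
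\S\S\ref{notation}--\ref{history}.

\subsection{Executive summary}\label{summary}
Our purpose is to simplify the proof of the main theorem of Bhatt, Hochster
and Ma \cite[Theorem 6.1]{BHM}. It concerns the following notion, which is due
to them. Here $\ell$ denotes length and $\nu$ the minimal number of generators.

\begin{definition}\label{limcm}
A sequence $\{M_n\}_n$ of nonzero modules over a local ring $R$ is
\emph{lim Cohen-Macaulay} if $R$ has a system of parameters $\ux$ such that,
for each $i\geq 1$, the Koszul homology satisfies
$\ell\bigl(H_i(\ux;M_n)\bigr)/\nu(M_n)\to 0$ as $n\to\infty$.
\end{definition}

The condition then holds for every system of parameters
\cite[Theorem 4.6]{BHM}, but we shall not need to know this.

\begin{theorem*}[\textbf{\ref{main}}]
Let $P,Q$ be primes of a $d$-dimensional regular local ring $(T,\m)$, and put
$R=T/P$ and $S=T/Q$. Suppose that $P+Q$ is $\m$-primary and $\dim R+\dim S=d$.
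If $\{M_n\}_n$ and $\{N_n\}_n$ are lim Cohen-Macaulay over $R$ and $S$
respectively, then
\[
\chi(R,S)=\lim_{n\to\infty}
\frac{\ell(M_n\otimes_T N_n)}{\rank(M_n)\rank(N_n)}\geq 1 .
\]
\end{theorem*}

In \S\ref{betti} we derive two inequalities from one lemma on Koszul
complexes. The first shows that the Betti numbers of $M_n$ over $T$ are
negligible in degrees above $d-\dim R$, and likewise for $N_n$. The second
bounds the length of $\Tor^T_i(M_n,N_n)$ by a fixed multiple of the rank, in
degree $d+i$, of the tensor product of the two minimal resolutions. In
\S\ref{serre} we combine them to show that the higher Tor modules are
negligible, and deduce the theorem.

\subsection{Terminology and notation}\label{notation}
From now on $(T,\m,K)$ is a regular local ring of dimension $d$, and
$\ut=t_1,\dots,t_d$ generates $\m$. Tensor products and Tor are over $T$. The
Betti number $\beta_r(M)=\ell\bigl(\Tor_r(K,M)\bigr)$ is the rank of the $r$th
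term of the minimal $T$-free resolution of $M$. When $M\otimes N$ has finite
length, Serre's intersection multiplicity is
\[
\chi(M,N)=\sum_{i=0}^d(-1)^i\,\ell\bigl(\Tor_i(M,N)\bigr).
\]
The ranks of $M_n$ and $N_n$ are their torsion-free ranks over $R$ and $S$.

Complexes are bounded and homologically indexed, and a module is regarded as a
complex in degree $0$. We write $\cK(\uu)$ for the Koszul complex on a
sequence $\uu$ in $T$. For a complex $X$ we set
\[
H_i(\uu;X)=H_i\bigl(\cK(\uu)\otimes X\bigr),\quad
h_i(\uu;X)=\ell\bigl(H_i(\uu;X)\bigr),\quad
h_i(X)=\ell\bigl(H_i(X)\bigr).
\]
The basic properties of Koszul complexes can be found in \cite[\S1.6]{BH}.

\subsection{The case of small Cohen-Macaulay modules}\label{small}
Our model is the following classical argument. Let $M$ and $N$ be maximal
Cohen-Macaulay modules over $R$ and $S$. By the Auslander-Buchsbaum formula,
their minimal resolutions over $T$ have lengths $d-\dim R$ and $d-\dim S$. The
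tensor product of these resolutions has length $d$ and finite length homology,
so it is acyclic by the acyclicity lemma of Peskine and Szpiro \cite{PS}.
Hence $\chi(M,N)=\ell(M\otimes N)$. Propositions \ref{koszbetti} and
\ref{bettitor} are quantitative forms of these two steps.

\subsection{Earlier work}\label{history}
Serre \cite{Ser} proved that $\chi(R,S)>0$ when $T$ is equicharacteristic or
unramified, and conjectured it in general. Proofs of the general case have
recently been given by OpenAI \cite{OA}, Ma \cite{Ma} and Lau \cite{Lau}; we
use none of them. Lim Cohen-Macaulay sequences exist over F-finite local rings
of prime characteristic \cite[Theorem 5.4]{BHM}, but not over all complete
local domains \cite{AC}.

The proof of the limit formula in \cite{BHM} starts by constructing systems of
parameters adapted to both $P$ and $Q$. The hypothesis is transferred to these
by the independence theorem \cite[Theorem 4.6]{BHM}. Next, $\Tor_i(M_n,N_n)$ is
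bounded by a Koszul homology module in degree $d+i$, which is estimated with
spectral sequences for multiple Tor. Hilbert-Samuel multiplicities are used to
pass from $\nu$ to rank \cite[Lemma 4.16 and Theorem 4.17]{BHM}. The shortest
version we know, \cite[Remark 6.4]{BHM}, obtains the Koszul bound from a
splitting in the derived category and keeps the other steps. Ma
\cite[\S\S2--3]{Ma} adapts that version to normalized lengths.

From this argument we retain the shift of degree by $d$, which is our
Lemma \ref{shift}(b) (compare \cite[Lemma 3.6]{BHM}), and the way the vanishing
theorem is applied. The other steps disappear. Betti numbers separate the two
sequences, so their parameters need not be related. The spectral sequences
give way to the fact that a homology module is no longer than the term of the
complex it comes from. Finally, dividing by $\ell(M_n\otimes N_n)$ makes it
unnecessary to compare $\nu$ with rank.

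Some of these ingredients have precedents. Lemma \ref{shift} is standard, and
related length estimates for lim Cohen-Macaulay sequences appear in
\cite[\S5]{IMW}. Lim Cohen-Macaulay sequences over $T$ itself are described by
Betti numbers in \cite[Proposition 4.12(a)]{BHM}. Minimal resolutions with
negligible tails, for finite length modules over a complete intersection, are
central to the strategy of \cite[\S1.2]{OA}.

\section{Koszul homology and Betti numbers}\label{betti}

In this section we prove the two inequalities. They concern individual
modules, and involve no limits.

\begin{discussion}\label{homotopy}
For a complex $X$, let $I(X)$ be the ideal of those $u\in T$ for which
multiplication by $u$ on $X$ is null-homotopic. This ideal kills the homology
of $X$. Tensoring a homotopy with an identity map shows that
\[
I(X)+I(Y)\subseteq I(X\otimes Y).
\]
If $F$ is a free resolution of a module $M$, then $\Ann M\subseteq I(F)$,
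because any lift to $F$ of the zero endomorphism of $M$ is null-homotopic.
\end{discussion}

\begin{lemma}\label{shift}
Let $X$ be a complex with finite length homology, let
$\uu=u_1,\dots,u_k\in T$, and let $j\in\mathbb{Z}$.
\begin{enumerate}
\item[(a)] $h_{j+k}(\uu;X)\leq 2^k\max_{i\geq j}h_i(X)$.
\item[(b)] If $u_1,\dots,u_k\in I(X)$, then $h_j(X)\leq h_{j+k}(\uu;X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a single element $u$, the Koszul long exact sequence contains
\[
H_{j+1}(X)\longrightarrow H_{j+1}(u;X)\longrightarrow H_j(X)
\xrightarrow{\ \pm u\ }H_j(X).
\]
Thus $h_{j+1}(u;X)\leq h_{j+1}(X)+h_j(X)$, which gives (a) for $k=1$. If
$u\in I(X)$, the last map is zero, so the middle map is onto. This gives (b)
for $k=1$. The general case follows by induction, applied to $u_2,\dots,u_k$
and $\cK(u_1)\otimes X$ with $j+1$ in place of $j$. For (b), note that
$I(X)\subseteq I\bigl(\cK(u_1)\otimes X\bigr)$.
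\end{proof}

\begin{proposition}\label{koszbetti}
Let $M$ be a $T$-module, and let $\ux=x_1,\dots,x_a\in\m$ be such that
$M/(\ux)M$ has finite length. Then for every $r$,
\[
\beta_r(M)\leq 2^d\max_{i\geq r+a-d}h_i(\ux;M).
\]
\end{proposition}

\begin{proof}
The complex $\cK(\ut)$ is a free resolution of $K$. Hence
$\beta_r(M)=h_r(\ut;M)$, and the $x_j$ lie in
$I\bigl(\cK(\ut)\otimes M\bigr)$. The homology of $\cK(\ux)\otimes M$ is
killed by $(\ux)+\Ann M$, so it has finite length. Therefore
\[
h_r(\ut;M)\ \leq\ h_{r+a}(\ux,\ut;M)\ \leq\ 2^d\max_{i\geq r+a-d}h_i(\ux;M).
\]
The first inequality is Lemma \ref{shift}(b) for $\ux$ and
$\cK(\ut)\otimes M$. The second is Lemma \ref{shift}(a) for $\ut$ and
$\cK(\ux)\otimes M$.
\end{proof}

\begin{proposition}\label{bettitor}
Let $M,N$ be $T$-modules, and let $\uz=z_1,\dots,z_d$ be a system of
parameters for $T$ contained in $\Ann M+\Ann N$. Then for every $i$,
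\[
\ell\bigl(\Tor_i(M,N)\bigr)\leq
\ell\bigl(T/(\uz)\bigr)\sum_{r+s=d+i}\beta_r(M)\,\beta_s(N).
\]
\end{proposition}

\begin{proof}
Let $X$ be the tensor product of the minimal free resolutions of $M$ and $N$.
By Discussion \ref{homotopy}, the $z_j$ lie in $I(X)$. In particular,
$H_i(X)=\Tor_i(M,N)$ has finite length. Since $\uz$ is a regular sequence,
$\cK(\uz)\to T/(\uz)$ is a quasi-isomorphism, and it remains one after
tensoring with the bounded free complex $X$. By Lemma \ref{shift}(b),
\[
h_i(X)\ \leq\ h_{d+i}(\uz;X)\ =\ h_{d+i}\bigl(X/(\uz)X\bigr)\ \leq\
\ell\bigl(X_{d+i}/(\uz)X_{d+i}\bigr).
\]
As $X_{d+i}$ is free of rank $\sum_{r+s=d+i}\beta_r(M)\beta_s(N)$, this is the
assertion.
\end{proof}

\section{Serre multiplicities as limits of lengths}\label{serre}

We can now prove the theorem of Bhatt, Hochster and Ma.

\begin{theorem}\label{main}
Let $P,Q$ be primes of $T$, and put $R=T/P$ and $S=T/Q$. Suppose that $P+Q$ is
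$\m$-primary and $\dim R+\dim S=d$. Let $\{M_n\}_n$ and $\{N_n\}_n$ be lim
Cohen-Macaulay over $R$ and $S$ respectively. Then $\chi(R,S)>0$, the ranks of
$M_n$ and $N_n$ are nonzero for $n\gg0$, and
\[
\chi(R,S)=\lim_{n\to\infty}
\frac{\ell(M_n\otimes N_n)}{\rank(M_n)\rank(N_n)}\geq 1 .
\]
\end{theorem}

\begin{remark}\label{vanishing}
As in \cite{BHM}, we use the \emph{vanishing theorem} of Roberts \cite{Rob} and
Gillet and Soul\'e \cite{GS}: if $L,L'$ are $T$-modules with
$\ell(L\otimes L')<\infty$ and $\dim L+\dim L'<d$, then $\chi(L,L')=0$. It
implies that for every $R$-module $M$ and every $S$-module $N$,
\begin{equation}\label{ranks}
\chi(M,N)=\rank(M)\rank(N)\,\chi(R,S).
\end{equation}
Indeed, localizing at $P$ shows that exactly $\rank(M)$ factors of a prime
filtration of $M$ are isomorphic to $R$. The others have dimension less than
$\dim R$. The same holds for $N$ over $S$. Since $\chi$ is additive in each
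variable, and only the pairs $(R,S)$ contribute, \eqref{ranks} follows.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Let $a=\dim R$ and $b=\dim S$. We first show that
\begin{equation}\label{negligible}
\ell\bigl(\Tor_i(M_n,N_n)\bigr)=\oo\bigl(\nu(M_n)\nu(N_n)\bigr)
\qquad\text{for } i\geq1 .
\end{equation}
Take the system of parameters for $R$ provided by Definition \ref{limcm}, and
lift it arbitrarily to $\ux=x_1,\dots,x_a\in\m$. By hypothesis,
$h_i(\ux;M_n)=\oo(\nu(M_n))$ for $i\geq1$. Also
$h_0(\ux;M_n)\leq\ell\bigl(R/(\ux)R\bigr)\nu(M_n)$, because $M_n$ is a quotient
of $R^{\nu(M_n)}$. Since $d-a=b$, Proposition \ref{koszbetti} gives
\[
\beta_r(M_n)=\OO\bigl(\nu(M_n)\bigr)\ \text{ for all } r,\qquad
\beta_r(M_n)=\oo\bigl(\nu(M_n)\bigr)\ \text{ for } r>b.
\]
By symmetry,
\[
\beta_s(N_n)=\OO\bigl(\nu(N_n)\bigr)\ \text{ for all } s,\qquad
\beta_s(N_n)=\oo\bigl(\nu(N_n)\bigr)\ \text{ for } s>a.
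\]
Choose $c\geq1$ with $\m^c\subseteq P+Q$. Proposition \ref{bettitor} applies
to every pair $M_n,N_n$ with the same system of parameters
$\uz=t_1^c,\dots,t_d^c$. If $i\geq1$ and $r+s=d+i$, then $r>b$ or $s>a$. So
each of the at most $d+1$ nonzero products $\beta_r(M_n)\beta_s(N_n)$ in that
proposition is $\oo\bigl(\nu(M_n)\nu(N_n)\bigr)$. This proves
\eqref{negligible}.

The module $M_n\otimes N_n$ maps onto $(M_n/\m M_n)\otimes_K(N_n/\m N_n)$, so
its length is at least $\nu(M_n)\nu(N_n)$. By \eqref{ranks} and
\eqref{negligible},
\[
\frac{\rank(M_n)\rank(N_n)\,\chi(R,S)}{\ell(M_n\otimes N_n)}
=1+\sum_{i=1}^d(-1)^i\,
\frac{\ell\bigl(\Tor_i(M_n,N_n)\bigr)}{\ell(M_n\otimes N_n)}
\ \longrightarrow\ 1 .
\]
For $n\gg0$ the left side is therefore positive. Hence both ranks are nonzero,
and the integer $\chi(R,S)$ is at least $1$. Taking reciprocals and
multiplying by $\chi(R,S)$ gives the limit formula.
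\end{proof}

\begin{remark}
The same estimates bound the error for a single pair of nonzero modules $M$
over $R$ and $N$ over $S$. Fix systems of parameters $\ux$ for $R$ and $\uy$
for $S$. Suppose that $0\leq\varepsilon\leq1$, and that
$h_i(\ux;M)\leq\varepsilon\,\nu(M)$ and $h_i(\uy;N)\leq\varepsilon\,\nu(N)$ for
all $i\geq1$. Let $e$ be the larger of $\ell(R/(\ux)R)$ and $\ell(S/(\uy)S)$.
Then each product $\beta_r(M)\beta_s(N)$ with $r+s>d$ is at most
$4^d e\,\varepsilon\,\nu(M)\nu(N)$. There are $\binom{d+1}{2}$ such pairs with
$r,s\leq d$, and $T/(t_1^c,\dots,t_d^c)$ has length $c^d$. Thus
\[
\left|\frac{\rank(M)\rank(N)\,\chi(R,S)}{\ell(M\otimes N)}-1\right|
\leq\binom{d+1}{2}(4c)^d\,e\,\varepsilon .
\]
\end{remark}

\begin{thebibliography}{BHM24}

\bibitem[AC26]{AC} C. Anghel and F. Chindea,
\emph{Geometric obstructions to lim Cohen-Macaulay sequences},
arXiv:2611.41725.

\bibitem[BHM24]{BHM} B. Bhatt, M. Hochster, and L. Ma,
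\emph{Lim Cohen-Macaulay sequences of modules}, arXiv:2410.18372.

\bibitem[BH93]{BH} W. Bruns and J. Herzog,
\emph{Cohen-Macaulay rings}, Cambridge Stud. Adv. Math. \textbf{39},
Cambridge Univ. Press, 1993.

\bibitem[GS87]{GS} H. Gillet and C. Soul\'e,
\emph{Intersection theory using Adams operations},
Invent. Math. \textbf{90} (1987), 243--277.

\bibitem[IMW22]{IMW} S. B. Iyengar, L. Ma, and M. E. Walker,
\emph{Multiplicities and Betti numbers in local algebra via lim Ulrich points},
Algebra Number Theory \textbf{16} (2022); arXiv:2104.10140.

\bibitem[Lau26]{Lau} E. Lau,
\emph{A classical proof of positivity of Serre's intersection numbers},
arXiv:2611.35847.

\bibitem[Ma26]{Ma} L. Ma,
\emph{A short proof of Serre positivity}, arXiv:2611.31796.

\bibitem[OA26]{OA} OpenAI,
\emph{Positivity of Serre's intersection multiplicity},
preprint dated September 23, 2026, \texttt{github.com/openai/math}.

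\bibitem[PS73]{PS} C. Peskine and L. Szpiro,
\emph{Dimension projective finie et cohomologie locale},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{42} (1973), 47--119.

\bibitem[Rob85]{Rob} P. Roberts,
\emph{The vanishing of intersection multiplicities of perfect complexes},
Bull. Amer. Math. Soc. (N.S.) \textbf{13} (1985), 127--130.

\bibitem[Ser65]{Ser} J.-P. Serre,
\emph{Alg\`ebre locale. Multiplicit\'es},
Lecture Notes in Math. \textbf{11}, Springer, 1965.

\end{thebibliography}

\end{document}
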